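\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Cz}{\mathbb{C}\langle z\rangle}

\begin{document}

\title[The free martingale problem with unbounded drift]{The free martingale problem with unbounded drift:\\ unitary Brownian motion and the liberation process}
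\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Ueda's free martingale problem with no boundedness assumption on the drift. In particular, every non-commutative unitary process of finite rate satisfies a free stochastic differential equation driven by a free Brownian motion of its own filtration. We also solve the corresponding problem for the liberation process, and deduce that its rate function is the contraction of the unitary one. Finally, we characterize the states at which these rate functions give the true large deviation rate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the pair of rate functions that Ueda \cite{U1,U2} attached to the Brownian motion on the unitary group and to the matrix liberation process. In \cite{U3} he posed a free martingale problem for the first of them, and solved it for bounded drifts. We solve it for all drifts and for both processes.

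The matrix liberation process models Voiculescu's liberation process \cite{V}, and it was introduced in order to compare free mutual information with orbital free entropy. The pattern for this programme is the work of Biane--Capitaine--Guionnet \cite{BCG} on Hermitian Brownian motion. They proved a large deviation upper bound, and a lower bound at the laws of regular free diffusions. The lower bound rests on a free L\'evy characterization, later refined by Dabrowski \cite{D1}. It is now known that the two free entropies compared in \cite{BCG} can be finite and different \cite{O,J2}. It therefore matters both which processes have finite rate and for which of them that rate is the correct one.

Let $\varphi$ be the joint law of an $n$-tuple of unitary processes $u(t)$ and some bounded variables $x$. If $I(\varphi)<\infty$, then by \cite[Theorem 3.12]{U3} there is a self-adjoint adapted process $\xi$ with $I(\varphi)=\frac12\int_0^\infty\|\xi(t)\|_2^2\,dt$ for which a weak evolution equation, \eqref{weak} below, holds. The martingale problem is to construct a free Brownian motion $b$ such that
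\begin{equation}\label{SDE}
du_i(t)=\ii\,\big(db_i(t)+\xi_i(t)\,dt\big)u_i(t)-\tfrac12u_i(t)\,dt,\qquad u_i(0)=1 .
\end{equation}
This is done in \cite[Theorem 4.12, Corollary 4.13]{U3} when $\xi$ is locally bounded in operator norm. From that result, \cite[Theorem 5.6]{U3} derives
\begin{equation}\label{exact}
\lim_{\varepsilon\searrow0}\varliminf_{N\to\infty}\frac{\log\PP(d(\varphi_N,\varphi)<\varepsilon)}{N^2}
=\lim_{\varepsilon\searrow0}\varlimsup_{N\to\infty}\frac{\log\PP(d(\varphi_N,\varphi)<\varepsilon)}{N^2}=-I(\varphi)
\end{equation}
for the states whose drift is the gradient of a polynomial. Here $\varphi_N$ is the empirical law of the Brownian motion on $\mathrm{U}(N)^n$ together with deterministic matrices. We prove the following.

\begin{itemize}
\item[(A)] The weak equation is \emph{equivalent} to \eqref{SDE} for every drift that is locally integrable with values in the non-commutative $L^1$-space (Theorem \ref{T:unitary}). This covers every state of finite rate. As a consequence, $I(\varphi)$ is the least energy of a drift that produces $\varphi$.
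\item[(B)] The same holds for the liberation process, where the unitaries are not observed and have to be constructed too (Theorem \ref{T:lib}). Consequently the liberation rate of a state is the minimum of the unitary rates of its lifts (Corollary \ref{C:contraction}). In \cite[Section 6]{U3} one inequality is proved, with equality for polynomial potentials.
\item[(C)] For $I(\varphi)<\infty$, formula \eqref{exact} holds \emph{if and only if} the filtration of $\varphi$, together with $b$, has adapted matrix approximations (Corollary \ref{C:exact}). This includes all strong solutions of \eqref{SDE} of finite energy. At an arbitrary state, the true rate along an ultrafilter is the least energy among the solutions that have such approximations (Theorem \ref{T:LD}).
\end{itemize}
Example \ref{E} shows that the solution in (A) need not be strong, and that the true rate can depend on the ultrafilter. We do not decide whether such dependence can occur without deterministic matrices. That is the path version of the open question whether the upper and lower limits in microstates free entropy agree.

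The proof in \cite{U3} constructs $b$ as a stochastic integral and verifies the hypotheses of the L\'evy characterization by fourth moment estimates, which use the bound on $\xi$. The general calculus of Jekel--Kemp--Nikitopoulos \cite{JKN} treats equations with a given driver. We use neither. We remove the drift by a unitary change of frame, as one does classically on path groups, and identify the resulting process by a Lindeberg-type interpolation. For (B) we then glue in the missing noise by an amalgamated free product, in the spirit of Yamada--Watanabe \cite{YW}.

Part (C) combines (A) and (B) with the entropy formula of F\"ollmer \cite{F,L}; compare Bou\'e--Dupuis \cite{BD}. Control formulas for Hermitian matrices were obtained in the convex case by Dabrowski \cite{D2} and Gangbo--Jekel--Nam--Palmer \cite{GJNP}. The closest work is that of Jekel \cite{J1}, who proved a large deviation principle along ultrafilters for Gaussian matrices, with a rate given by a control problem. Theorem \ref{T:LD} is a counterpart of his result for unitary paths, and the backward induction in Lemma \ref{L:01} follows his treatment of chronological formulas. The comparison with $I$, which gives the criterion in (C), is where the martingale problem is needed.

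Section \ref{S:prelim} fixes a notation common to the two processes. Section \ref{S:rate} relates the rate function to the controlled equation. Sections \ref{S:mart}, \ref{S:LD} and \ref{S:lib} contain (A), (C) and (B), respectively.

\section{Preliminaries on unitary and liberation processes}\label{S:prelim}

Every von Neumann algebra carries a faithful normal tracial state $\tr$, which inclusions preserve. Operations on $n$-tuples are componentwise, and we put $\langle\alpha,\beta\rangle=\sum_i\tr(\alpha_i\beta_i)$ and $\|\alpha\|_p^p=\sum_i\tr|\alpha_i|^p$. Continuity of a process refers to $\|\cdot\|_2$. When applying dominated convergence we use that $\|\eta y_k\|_1\to0$ if $\eta\in L^1$, the $y_k$ are bounded in norm, and $\|y_k\|_2\to0$.

\subsection{Non-commutative coordinates}
We treat two settings at once. In each there is a family $z(t)$ of coordinates, on which $n$-tuples $h$ of unitaries act. All self-adjoint coordinates have norm at most $R$.
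\begin{itemize}
\item[(U)] $z(t)=(x,u(t))$, where $x=(x_j)_{j\ge1}$ is self-adjoint and $u(t)$ is an $n$-tuple of unitaries. The action is $h\cdot(x,u)=(x,hu)$.
\item[(L)] $z(t)=(x_{ij}(t))_{1\le i\le n+1,\,j\ge1}$ is self-adjoint. The action is $h\cdot(x_{ij})=(h_ix_{ij}h_i^*)$, with $h_{n+1}=1$.
\end{itemize}
Let $\Cz$ be the $*$-algebra of polynomials in the coordinates, and $\Cz_r$ the subalgebra using only times $\le r$. Let $TS^c$ be the space of tracial states on the universal $C^*$-algebra of the coordinates for which $z$ is continuous. As in \cite{U2,U3}, $d$ is a metric on $TS^c$ for the convergence of each moment, uniformly on compact sets of times. For $\omega\in TS^c$ we write $M^\omega$ for the GNS von Neumann algebra and $M^\omega_t=W^*(z[0,t])$. States are also denoted by $\varphi$ in (U) and by $\tau$ in (L).

Fix deterministic self-adjoint matrices $X_N$, indexed like $x$, of norm at most $R$ and with limit law $\sigma_0$. An \emph{initial datum} is a family $z_0=(x,1)$ in (U), or $z_0=(x_{ij})$ in (L), where $x$ has law $\sigma_0$. Likewise put $Z_N=(X_N,1)$ or $Z_N=X_N$. Let $H_N$ be an $n$-tuple of independent Hermitian Brownian motions with $\EE\tr_NH_{N,i}(t)^2=t$, and let
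\begin{equation}\label{matrixSDE}
dU_N=\ii\,dH_N\,U_N-\tfrac12U_N\,dt,\qquad U_N(0)=1 .
\end{equation}
The empirical state $\omega_N$ is the law of $t\mapsto U_N(t)\cdot Z_N$ under $\tr_N$.

Let $\tu$ be an $n$-tuple of freely independent left-increment free unitary Brownian motions \cite{B}; thus $\tr\tu_i(t)=e^{-t/2}$. Let $\sigma$ be the law of $t\mapsto\tu(t)\cdot z_0$, with $\tu$ free from $z_0$. Then $\omega_N\to\sigma$ in probability in $(TS^c,d)$; see \cite{B}, \cite{U1} and \cite[Section 7]{U2}. In particular, $U_N$ is asymptotically free in probability from norm-bounded deterministic matrices. This holds uniformly in those matrices, as one sees by passing to subsequences along which their law converges.

\subsection{Rate function}
Let $\omega\in TS^c$ and take $\tu$ free from $M^\omega$. For $t\ge0$ and an $n$-tuple $h$ of unitaries in $M^\omega$, put
\[
z^{t,h}(s)=z(s)\quad(s<t),\qquad z^{t,h}(s)=\tu(s-t)h\cdot z(t)\quad(s\ge t).
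\]
Let $\omega^t$ be the law of $z^{t,1}$. For $a\in\Cz$ define $\nabla_ta\in(M^\omega)^n$ by
\begin{equation}\label{grad}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\tr a\big(z^{t,\exp(\ii\varepsilon\eta)}\big)=\langle\eta,\nabla_ta\rangle,\qquad\eta=\eta^*\in(M^\omega)^n .
\end{equation}
By the Leibniz rule, $\nabla_ta$ is the conditional expectation onto $M^\omega$ of a polynomial in $z[0,t]$ and $\tu$. Hence it lies in $(M^\omega_t)^n$, and \eqref{grad} remains true for $\eta$ in any algebra that contains $M^\omega_t$ and is free from $\tu$. The function $t\mapsto\nabla_ta$ is bounded, piecewise continuous, and zero after the last time occurring in $a$. Moreover $\nabla_t(a^*)=(\nabla_ta)^*$. In the notation of \cite{U3}, its $i$th component is the conditional expectation of $\Pi^t(\mathfrak D_{t,i}a)$, up to a constant of modulus one in (L).

With $\|\alpha\|_{L^2}^2=\int_0^\infty\|\alpha(t)\|_2^2\,dt$, Ueda's rate function is
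\begin{equation}\label{I}
I(\omega)=\sup_{T>0}\ \sup_{a=a^*\in\Cz}\Big\{\omega^T(a)-\sigma(a)-\tfrac12\|\one_{[0,T]}\nabla a\|_{L^2}^2\Big\}.
\end{equation}

\subsection{Filtrations and drifts}
A \emph{filtered space} is a von Neumann algebra $M$ with an increasing family of subalgebras $M_t$. A \emph{free Brownian motion} in it is an adapted $n$-tuple $b$ with $b(0)=0$ such that, for $r<s$, the increment $b(s)-b(r)$ is a free semicircular family of variance $s-r$, free from $M_r$. A \emph{free unitary Brownian motion} in it is an adapted $v$ with $v(0)=1$ such that each process $(v(r+t)v(r)^*)_{t\ge0}$ is a copy of $\tu$, free from $M_r$.

We use the stochastic integral and the It\^o isometry of \cite{BS}. The equation $dv=\ii\,db\,v-\frac12v\,dt$, $v(0)=1$, is a bijection between these two kinds of processes \cite{B}. Its inverse is $db=-\ii(dv+\frac12v\,dt)v^*$, and the increments of $b$ and of $v$ within an interval generate the same algebra. We say that $b$ \emph{drives} $v$.

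A \emph{drift} is a locally Bochner integrable function $\alpha:[0,\infty)\to L^1(M)^n$ with $\alpha(t)=\alpha(t)^*\in L^1(M_t)^n$ for almost every $t$. Its \emph{energy} is $\frac12\|\alpha\|_{L^2}^2\in[0,\infty]$. A \emph{step drift} is a finite sum $\sum_k\one_{(t_k,t_{k+1}]}\alpha_k$ with rational $t_k$ and self-adjoint $\alpha_k\in M_{t_k}^n$. Step drifts approximate every drift in $L^1_{\mathrm{loc}}(dt;L^1)$, and every drift of finite energy in $\|\cdot\|_{L^2}$. To see this, average over the preceding interval of a fine mesh and truncate.

A path $f$ is \emph{absolutely continuous} if it is locally bounded in norm and $f(t)=f(0)+\int_0^tf'$ with $f'\in L^1_{\mathrm{loc}}(dt;L^1)$. Such paths obey the product rule. More generally, let $f$ be adapted and absolutely continuous. Let $y$ be locally bounded with $dy=c\,db\,c'+y'dt$, where $c,c'$ are bounded, continuous and adapted, and $y'\in L^1_{\mathrm{loc}}(dt;L^1)$. Then
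\begin{equation}\label{product}
d(yf)=dy\,f+yf'\,dt,\qquad d(fy)=f\,dy+f'y\,dt .
\end{equation}
Indeed, sum the identity $\Delta(yf)=(\Delta y)f(t_k)+y(t_{k+1})\Delta f$ over a partition. The stochastic terms converge by the It\^o isometry, and the others by dominated convergence.

\subsection{Two facts on freeness}
Both of the following are standard.
\begin{itemize}
\item[(F1)] If $M,F_1,\dots,F_n$ are free and $h_i\in M$ are unitary, then conjugating each $F_i$ by $h_i$ does not change the joint law of $M,F_1,\dots,F_n$.
\item[(F2)] Let $D\subset A$ and $D\subset B\subset C$. Then $A$ and $C$ are free over $D$ if and only if $A$ and $B$ are free over $D$, and $A\vee B$ and $C$ are free over $B$.
\end{itemize}
Fact (F2) is the associativity $A*_DC=(A*_DB)*_BC$. Its ``if'' part follows by writing each letter $c$ of an alternating word as $E_Bc+(c-E_Bc)$. The ``only if'' part follows because freeness over $D$ determines the joint law.

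\section{The rate function and the controlled equation}\label{S:rate}

The weak equation for a state $\omega$ and a drift $\xi$ is
\begin{equation}\label{weak}
\omega^T(a)=\sigma(a)+\int_0^T\langle\xi(t),\nabla_ta\rangle\,dt,\qquad T>0,\ a\in\Cz .
\end{equation}
In (U) this is condition (B) of \cite[Section 4]{U3}. Let $\cG_T$ be the $\|\cdot\|_{L^2}$-closure of $\{\one_{[0,T]}\nabla a:a=a^*\}$. The first lemma is \cite[Theorems 3.12 and 6.4]{U3}. We repeat the argument in the present notation.

\begin{lemma}\label{L:Riesz}
If $I(\omega)<\infty$, there is exactly one drift $\xi$ in $(M^\omega_t)$ that satisfies \eqref{weak} and has $\one_{[0,T]}\xi\in\cG_T$ for all $T$. Its energy is $I(\omega)$. In {\rm(U)}, $\cG_T$ consists of all drifts of finite energy supported in $[0,T]$.
\end{lemma}

\begin{proof}
Scaling $a$ in \eqref{I} gives $|\omega^T(a)-\sigma(a)|^2\le2I(\omega)\|\one_{[0,T]}\nabla a\|_{L^2}^2$. So a unique $\xi_T\in\cG_T$ represents $a\mapsto\omega^T(a)-\sigma(a)$, and the inner supremum in \eqref{I} is $\frac12\|\xi_T\|_{L^2}^2$. For $T'>T$, the element $\one_{[0,T]}\xi_{T'}-\xi_T$ of $\cG_T$ is orthogonal to $\nabla a$ for all $a\in\Cz_T$, because $\omega^T(a)=\omega^{T'}(a)$. It remains to show that the closed complex span $\mathcal K$ of these gradients contains $\cG_T$.

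Fix $i\le n$. In (U) put $y=u_i$ and $\kappa=\frac12$. In (L) put $y=x_{ij}-\sigma_0(x_{ij})$ and $\kappa=1$; then $\tr y(t)=0$ for all $t$ by the inequality above, since $\nabla x_{ij}(t)=0$. In both cases, letting a free copy of $\tu(\ell)$ act on $y$ multiplies its conditional expectation by $e^{-\kappa\ell}$. For $r<s\le T$ and $c\in\Cz_r$, take $a=(e^{\kappa s}y(s)-e^{\kappa r}y(r))c$. Then $\tr a(z^{t,h})$ vanishes for $t<r$ and does not depend on $h$ for $t>s$. For $r<t<s$, the only nonzero component of $\nabla_ta$ is the $i$th. It equals $\ii e^{\kappa t}y(t)c$ in (U), and $\ii e^{\kappa t}[y(t),c]$ in (L).

By subdividing intervals, $\mathcal K$ contains $y(t)c(t)$, respectively $[y(t),c(t)]$, in the $i$th place, for every adapted square integrable $c$ on $[0,T]$. In (U) these exhaust the adapted processes, as $y$ is unitary. In (L) every $\one_{[0,T]}\nabla a$ is a finite sum of such commutators, by the Leibniz rule.
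\end{proof}

We call this $\xi$ the \emph{optimal drift} of $\omega$. The next two lemmas hold in any filtered space.

\begin{lemma}\label{L:ODE}
For every drift $\alpha$ there is a unique absolutely continuous path $g^\alpha$ of $n$-tuples of unitaries with $g^\alpha(0)=1$ and $(g^\alpha)'=\ii\alpha g^\alpha$. It is adapted, and
\[
\|g^\alpha(t)-g^\beta(t)\|_p\le\int_0^t\|\alpha(s)-\beta(s)\|_p\,ds,\qquad p=1,2 .
\]
\end{lemma}

\begin{proof}
Solutions $g,k$ for the drifts $\alpha,\beta$ satisfy $(g^*k)'=\ii g^*(\beta-\alpha)k$. This gives the estimate and uniqueness. For a step drift, a product of exponentials is a solution. For general $\alpha$, the solutions for approximating step drifts are Cauchy in $L^1$, locally uniformly in $t$. Being unitary, they converge in $L^2$ to unitaries. Dominated convergence passes the integral equation to the limit.
\end{proof}

A \emph{solution} of \eqref{SDE} means an adapted continuous $n$-tuple of unitaries that satisfies the integrated equation in $L^1$.

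\begin{lemma}\label{L:SDE}
Let $\alpha$ be a drift.
\begin{itemize}
\item[(1)] If $b$ drives $v$, then \eqref{SDE} with drift $\alpha$ has exactly one solution, namely $u=vw$ with $w=g^{v^*\alpha v}$. The pair $(u,\alpha)$ determines $v$ and $b$.
\item[(2)] A process $u$ solves \eqref{SDE} with drift $\alpha$ for some free Brownian motion if and only if $(g^\alpha)^*u$ is a free unitary Brownian motion.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{product}, $vw$ is a solution. Given any solution $u$, define $w$ by $w^*=g^{-u^*\alpha u}$, so that $w'=\ii wu^*\alpha u$. By \eqref{product}, $uw^*$ solves the equation with zero drift, and so it equals $v$. Then $w'=\ii v^*\alpha vw$. Both assertions follow.

(2) Let $k$ be an adapted continuous tuple of unitaries and $b$ a free Brownian motion. Then $\int k\,db\,k^*$ is a free Brownian motion. For piecewise constant $k$ this follows from (F1). In general it follows by approximation, because the approximating increments over $[r,s]$ converge in $L^2$ and have norm at most $2\sqrt{s-r}$. The same approximation gives $\int(k\,db\,k^*)y=\int k\,db\,(k^*y)$ for bounded continuous adapted $y$.

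Put $g=g^\alpha$. If $b^\circ$ drives $v^\circ=g^*u$, then \eqref{product} gives
\[
du=\ii\,g\,db^\circ\,v^\circ+(\ii\alpha-\tfrac12)u\,dt ,
\]
which is \eqref{SDE} with $b=\int g\,db^\circ g^*$. Conversely, if $u$ solves \eqref{SDE}, then \eqref{product} shows that $\int g^*db\,g$ drives $g^*u$.
\end{proof}

A \emph{realization} of $\omega$ consists of a filtered space $(\hM_t)$, an initial datum $z_0$ in $\hM_0$, a free Brownian motion $b$ and a drift $\alpha$, such that $z(t)=u(t)\cdot z_0$ has law $\omega$. Here $u$ solves \eqref{SDE} with drift $\alpha$. We then regard $M^\omega_t$ as a subalgebra of $\hM_t$, and we write $v$ for the process driven by $b$.

\begin{proposition}\label{P:real}
In every realization of $\omega$, equation \eqref{weak} holds with $\alpha$ in place of $\xi$. If $\alpha$ has finite energy, then $I(\omega)<\infty$, and the optimal drift $\xi$ satisfies
\begin{equation}\label{Pyth}
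\tfrac12\|\alpha\|_{L^2}^2=I(\omega)+\tfrac12\|\alpha-\xi\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=vw$ and put $u^t(s)=v(s)w(s\wedge t)$. For $s\ge t$ we have $u^t(s)\cdot z_0=v(s)v(t)^*\cdot z(t)$. So $u^t\cdot z_0$ has law $\omega^t$, and $\omega^0=\sigma$. For fixed $s$, the path $t\mapsto u^t(s)$ is absolutely continuous, with derivative
\[
\one_{[0,s)}(t)\,v(s)v(t)^*\,\ii\alpha(t)\,u(t).
\]
The increments of $v$ after $t$ are free from $\hM_t$. Thus the product rule and \eqref{grad} give $\frac{d}{dt}\omega^t(a)=\langle\alpha(t),\nabla_ta\rangle$, which is \eqref{weak}.

Completing the square in \eqref{I} gives $I(\omega)\le\frac12\|\alpha\|_{L^2}^2$. Subtracting the two weak equations shows that $\alpha-\xi$ is orthogonal to every $\cG_T$, and hence to $\xi$.
\end{proof}

\section{The free martingale problem}\label{S:mart}

The following lemma is the main step. It holds in both settings.

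\begin{lemma}\label{L:gauge}
Let $\omega\in TS^c$, and let $\xi$ be a drift in $(M^\omega_t)$ satisfying \eqref{weak}. Put $g=g^\xi$ and $z^\circ(t)=g(t)^*\cdot z(t)$. Then $z(0)$ is an initial datum. For every $r\ge0$, the processes
\[
\big(z^\circ(t)\big)_{t\ge r}\qquad\text{and}\qquad\big(\tu(t-r)\cdot z^\circ(r)\big)_{t\ge r}
\]
have the same joint law with $M^\omega_r$.
\end{lemma}

\begin{proof}
Letting $T\searrow0$ in \eqref{weak} gives $\omega^0=\sigma$, which is the first assertion.

Fix $T>r$. Let $P$ be a $*$-monomial in one family of coordinates, with coefficients from $M^\omega_r$ between its letters. For $r\le\theta\le t\le T$ and an $n$-tuple $h$ of unitaries in $M^\omega$, put
\begin{equation}\label{F}
F(\theta,t,h)=\tr P\big(g(\theta)^*\,\tu(T-t)\,h\cdot z(t)\big)=\tr P\big(\tu(T-t)\,g(\theta)^*\,h\cdot z(t)\big).
\end{equation}
The two expressions agree by (F1), which lets us replace $\tu$ by $g(\theta)\tu g(\theta)^*$. Define $K(\theta,t)\in(M^\omega)^n$ by
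\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(\theta,t,e^{\ii\varepsilon\eta})=\langle\eta,K(\theta,t)\rangle .
\]
It is the conditional expectation of a finite sum of products of bounded continuous factors. Hence $K$ is bounded in norm and jointly continuous.

We first vary $t$. The expression $a=P(g(\theta)^*\cdot z(T))$ is a polynomial in $z(T)$ with coefficients in $M^\omega_\theta$. Suppose for a moment that these coefficients lie in $\Cz_\theta$. By the first form of \eqref{F}, we then have $\omega^s(a)=F(\theta,s,1)$ for $\theta\le s\le T$, and $\nabla_sa=K(\theta,s)$ for $\theta<s<T$. So \eqref{weak}, applied at the times $t$ and $\theta$, gives
\begin{equation}\label{vary1}
F(\theta,t,1)-F(\theta,\theta,1)=\int_\theta^t\langle\xi(s),K(\theta,s)\rangle\,ds .
\end{equation}
Both sides are continuous under norm-bounded $L^2$-convergence of the coefficients. By Kaplansky's density theorem, \eqref{vary1} holds for the actual coefficients.

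We next vary $\theta$, using the second form of \eqref{F}. Since $(g^*)'=g^*(-\ii\xi)$, the product rule gives
\begin{equation}\label{vary2}
F(t,t,1)-F(\theta,t,1)=-\int_\theta^t\langle\xi(s),K(s,t)\rangle\,ds .
\end{equation}

Add \eqref{vary1} and \eqref{vary2}, and sum over a partition $r=t_0<\dots<t_m=T$:
\[
F(T,T,1)-F(r,r,1)=\sum_{k=0}^{m-1}\int_{t_k}^{t_{k+1}}\big\langle\xi(s),K(t_k,s)-K(s,t_{k+1})\big\rangle\,ds .
\]
As the mesh tends to zero, the integrand tends to zero for almost every $s$. It is dominated by a constant times $\|\xi(s)\|_1$. Hence the left side vanishes, that is,
\begin{equation}\label{onetime}
\tr P\big(z^\circ(T)\big)=\tr P\big(\tu(T-r)\cdot z^\circ(r)\big).
\end{equation}

Finally, let $r=s_0<\dots<s_m$, and apply \eqref{onetime} with $(s_{m-1},s_m)$ in place of $(r,T)$. The joint law of $M^\omega_r,z^\circ(s_0),\dots,z^\circ(s_m)$ is obtained from that of $M^\omega_r,z^\circ(s_0),\dots,z^\circ(s_{m-1})$ by letting a free copy of $\tu(s_m-s_{m-1})$ act on $z^\circ(s_{m-1})$. The process $\tu(t-r)\cdot z^\circ(r)$ obeys the same recursion. Induction on $m$ finishes the proof.
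\end{proof}

\begin{theorem}\label{T:unitary}
In the setting {\rm(U)}, let $\varphi\in TS^c$ and let $\xi$ be any drift in $(M^\varphi_t)$. The following are equivalent.
\begin{itemize}
\item[(i)] The weak equation \eqref{weak} holds.
\item[(ii)] The variables $x$ have law $\sigma_0$, and $u$ solves \eqref{SDE} for a free Brownian motion $b$ of the filtration $(M^\varphi_t)$.
\end{itemize}
The process $b$ is unique. In particular, {\rm(ii)} holds with the optimal drift whenever $I(\varphi)<\infty$.
\end{theorem}

\begin{proof}
Assume (i). Lemma \ref{L:gauge} says that $x$ has law $\sigma_0$ and that $(g^\xi)^*u$ is a free unitary Brownian motion of $(M^\varphi_t)$. Lemma \ref{L:SDE}(2) gives (ii). The converse is Proposition \ref{P:real}. Uniqueness is Lemma \ref{L:SDE}(1), and the last assertion follows from Lemma \ref{L:Riesz}.
\end{proof}

When $I(\varphi)<\infty$, we call the realization in $M^\varphi$ with the optimal drift \emph{canonical}.

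\begin{corollary}\label{C:var}
For every $\varphi\in TS^c$, $I(\varphi)$ is the minimum of the energies of the realizations of $\varphi$. If it is finite, every minimizing realization has the same $\xi$ and $b$ as the canonical one, inside $M^\varphi\subset\hM$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T:unitary}, identity \eqref{Pyth} and Lemma \ref{L:SDE}(1).
\end{proof}

Here and below, the minimum of the empty set is $+\infty$.

\section{The Brownian motion on the unitary group}\label{S:LD}

Lemma \ref{L:01} and Theorem \ref{T:LD} hold in both settings. Let $\cU$ be a free ultrafilter on $\mathbb N$.

\subsection{Adapted matrix approximations}
A \emph{test} for a realization consists of rational times $0=t_0<\dots<t_m$, finite tuples $y_k$ of contractions in $\hM_{t_k}$, and a neighbourhood $O$ of the joint $*$-distribution of $z_0$, $(v(t_k))_k$ and $(y_k)_k$. The realization is \emph{$\cU$-matricial} if for every test there are tuples $Y_{k,N}$ of contractive matrices, each a Borel function of $U_N(t_1),\dots,U_N(t_k)$, such that
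\[
\lim_{N\to\cU}\PP\big(\text{the law of $Z_N,(U_N(t_k))_k,(Y_{k,N})_k$ lies in $O$}\big)=1 .
\]
This is a form of Connes embeddability for the filtration. It does not involve the drift.

Let $\Sigma$ be the compact metrizable space of joint laws of the $x$-variables and of two $n$-tuples of unitary processes $v,w$ indexed by the nonnegative rationals.

\begin{lemma}\label{L:01}
Consider a realization and an adapted $n$-tuple $w$ of unitary processes in it. Assume that, for rational $t$, the algebra $\hM_t$ is generated by $z_0$ and the $v(s),w(s)$ with rational $s\le t$. Let $\lambda\in\Sigma$ be the law of $(z_0,v,w)$.

Suppose that some filtered probability spaces carry Brownian motions $V_N$ on $\mathrm U(N)^n$ and adapted unitary processes $W_N$ with the following property: the law $\Lambda_N$ of $(Z_N,V_N,W_N)$ satisfies $\lim_\cU\PP(\Lambda_N\in O')>0$ for every neighbourhood $O'$ of $\lambda$. Then the realization is $\cU$-matricial.
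\end{lemma}

\begin{proof}
Fix a test. We may assume that $O=\{f<2\varepsilon\}$, where $f$ is the maximum of finitely many errors in moments. By Kaplansky's theorem, the entries of $y_k$ are $L^2$-limits of images of contractions in the universal $C^*$-algebra of the variables of times $\le t_k$. Evaluating good approximants at $(Z_N,V_N,W_N)$ gives adapted contractions $Y_k$ with
\begin{equation}\label{positive}
\lim_\cU\PP(f<\varepsilon)>0 .
\end{equation}

Regard $f$ as a function of $Y_0,G_1,Y_1,\dots,G_m,Y_m$, where $G_k=V_N(t_k)V_N(t_{k-1})^*$. It is Lipschitz for $\|\cdot\|_2$, with a constant $L$ independent of $N$. Define backwards
\[
f_m=f,\qquad\check f_k=\min_{Y_k}f_k,\qquad f_{k-1}=\EE_{G_k}\check f_k ,
\]
where $\EE_{G_k}$ integrates out $G_k$. All these functions are $L$-Lipschitz, and $\theta_N=\check f_0$ is a number. For any adapted choice of the $Y_k$,
\begin{equation}\label{tele}
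f=\theta_N+\sum_{k=0}^m(f_k-\check f_k)+\sum_{k=1}^m(\check f_k-f_{k-1}).
\end{equation}

An $L$-Lipschitz function of $V_N(t)$ has variance at most $tL^2/N^2$. Indeed, its heat extension is still $L$-Lipschitz by invariance of the metric, and It\^o's formula gives the bound. Since $G_k$ is independent of the past, the last sum in \eqref{tele} tends to zero in probability. The first sum is nonnegative, so \eqref{positive} forces $\lim_\cU\theta_N\le\varepsilon$.

Now choose the $Y_k$ successively as Borel minimizers. The first sum vanishes, and so $\lim_\cU\PP(f<2\varepsilon)=1$. This choice depends only on $G_1,\dots,G_k$, and it can be made with $U_N$ in place of $V_N$.
\end{proof}

\subsection{The large deviation rate}
We need two classical facts \cite{F}, \cite[Proposition 1 and Theorem 2]{L}. In our normalization they read as follows, where $P_N$ is the law of $H_N$ and $\mathrm{Ent}$ is relative entropy.
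\begin{itemize}
\item[(E1)] If $A$ is adapted and self-adjoint, the law $Q$ of $H_N+\int A\,dt$ satisfies $\mathrm{Ent}(Q|P_N)\le\frac{N^2}2\EE\|A\|_{L^2}^2$.
\item[(E2)] If $\mathrm{Ent}(Q|P_N)<\infty$, there is an adapted self-adjoint $A$ on the canonical space such that $H_N-\int A\,dt$ is a Hermitian Brownian motion under $Q$, and $\mathrm{Ent}(Q|P_N)=\frac{N^2}2\EE_Q\|A\|_{L^2}^2$.
\end{itemize}

\begin{theorem}\label{T:LD}
For every $\omega\in TS^c$,
\[
\lim_{\varepsilon\searrow0}\lim_{N\to\cU}\frac1{N^2}\log\PP(d(\omega_N,\omega)<\varepsilon)=-J_\cU(\omega),
\]
where $J_\cU(\omega)$ is the infimum of the energies of the $\cU$-matricial realizations of $\omega$. The infimum is attained when it is finite.
\end{theorem}

\begin{proof}
Denote the left side by $-\ell$.

\emph{Lower bound.} Take a $\cU$-matricial realization of finite energy, and fix $\varepsilon,\delta>0$. Recall that $u=vg^{v^*\alpha v}$. By Lemma \ref{L:ODE} there is a step drift $\gamma=\sum_k\one_{(t_k,t_{k+1}]}\gamma_k$ with $\|\gamma\|_{L^2}^2\le\|\alpha\|_{L^2}^2+\delta$ such that the law $\omega'$ of $vg^\gamma\cdot z_0$ satisfies $d(\omega',\omega)<\varepsilon/2$.

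A test containing multiples of the $\gamma_k$ provides uniformly bounded adapted matrices $\Gamma_{k,N}$ approximating them. We replace these by their real parts. Let $\Gamma_N$ be the resulting step process, let $W_N'=\ii\Gamma_NW_N$ with $W_N(0)=1$, and let $\omega_N'$ be the law of $U_NW_N\cdot Z_N$.

The paths $W_N$ are uniformly Lipschitz. The paths $U_N$ are asymptotically equicontinuous for $\|\cdot\|_2$ in probability, because their empirical laws converge in $TS^c$. So $d(\omega_N',\omega')$ is controlled by finitely many moments at a fixed finite set of rational times. At these times $W_N$ is approximated in norm by polynomials in the $\Gamma_{k,N}$, uniformly in $N$. A sufficiently fine test therefore gives
\[
\lim_\cU\PP(d(\omega_N',\omega)<\varepsilon)=1,\qquad\lim_\cU\EE\|\Gamma_N\|_{L^2}^2\le\|\alpha\|_{L^2}^2+2\delta .
\]

The process $U_NW_N$ solves \eqref{matrixSDE} with $H_N$ replaced by $H_N+\int U_N\Gamma_NU_N^*\,dt$. Let $Q$ be the law of this driver, and let $G=\{d(\omega_N,\omega)<\varepsilon\}$. We have shown that $Q(G)\to1$ along $\cU$. By (E1) and the entropy inequality
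\[
\log P_N(G)\ge-\frac{\mathrm{Ent}(Q|P_N)+\log2}{Q(G)},
\]
we get $\lim_\cU N^{-2}\log P_N(G)\ge-\frac12\|\alpha\|_{L^2}^2-\delta$. Thus $\ell\le J_\cU(\omega)$.

\emph{Upper bound.} Assume $\ell<\infty$. Let $m_N$ be the largest $m\le N$ with
\[
-N^{-2}\log\PP(d(\omega_N,\omega)<1/m)\le\ell+1/m .
\]
It is defined on a set of $N$ belonging to $\cU$, and $\lim_\cU m_N=\infty$. Let $Q_N$ be $P_N$ conditioned on $d(\omega_N,\omega)<1/m_N$, and let $A_N$ be given by (E2). Then $\lim_\cU\frac12\EE_{Q_N}\|A_N\|_{L^2}^2\le\ell$.

Under $Q_N$, let $V_N$ be the Brownian motion on $\mathrm U(N)^n$ driven by $H_N-\int A_N\,dt$, and put $W_N=V_N^*U_N$. It\^o's formula gives $W_N'=\ii V_N^*A_NV_NW_N$. Let $\Lambda_N\in\Sigma$ be the law of $(Z_N,V_N,W_N)$, and let $\nu$ be the weak limit along $\cU$ of its distribution. Define
\[
\cE(\lambda)=\sup\frac12\sum_k\frac{\|w(t_{k+1})-w(t_k)\|_2^2}{t_{k+1}-t_k},\qquad\lambda\in\Sigma,
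\]
the supremum being over finite increasing sequences of rationals. This function is lower semicontinuous, and $\cE(\Lambda_N)\le\frac12\|A_N\|_{L^2}^2$. Hence $\int\cE\,d\nu\le\ell$.

For $\nu$-almost every $\lambda$, the following hold at rational times:
\begin{itemize}
\item $z_0$ is an initial datum, and $v(0)=w(0)=1$;
\item $vw\cdot z_0$ has law $\omega$;
\item for each $r$, the increments of $v$ after $r$ form a copy of $\tu$, free from all variables of times $\le r$.
\end{itemize}
Indeed, these are countably many continuous equations in $\lambda$. The first two groups hold in the limit by construction. The third follows from uniform asymptotic freeness, applied conditionally on the past at time $r$.

Choose such a $\lambda$ in the support of $\nu$ with $\cE(\lambda)\le\ell$. In its GNS algebra, $v$ and $w$ extend continuously to real times. Let $\hM_t=W^*(z_0,v[0,t],w[0,t])$. Then $v$ is a free unitary Brownian motion of this filtration; for irrational $r$, approximate $r$ from above. Since $\cE(\lambda)<\infty$, the path $w$ is absolutely continuous in the Hilbert space $L^2$, with $\frac12\|w'\|_{L^2}^2=\cE(\lambda)$. Thus $\alpha=-\ii\,vw'w^*v^*$ is a drift of energy at most $\ell$, and $w=g^{v^*\alpha v}$. By Lemma \ref{L:SDE}(1) we have a realization of $\omega$.

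For every open neighbourhood $O'$ of $\lambda$ we have $\lim_\cU Q_N(\Lambda_N\in O')\ge\nu(O')>0$. So this realization is $\cU$-matricial by Lemma \ref{L:01}. Hence $J_\cU(\omega)\le\ell$, and the infimum is attained.
\end{proof}

We return to (U). A state of finite rate is \emph{strong} if, in its canonical realization, $\xi(t)\in L^2(W^*(x,b[0,t]))^n$ for almost every $t$.

\begin{corollary}\label{C:exact}
Let $I(\varphi)<\infty$. Then $J_\cU(\varphi)\ge I(\varphi)$, with equality if and only if the canonical realization is $\cU$-matricial. Formula \eqref{exact} holds if and only if the canonical realization is $\cU$-matricial for every $\cU$. In particular, \eqref{exact} holds at every strong state.
\end{corollary}

\begin{proof}
By Corollary \ref{C:var}, $J_\cU\ge I$, and a realization of energy $I(\varphi)$ contains the canonical one. A test for the canonical realization is then a test for the larger one. Since $J_\cU(\varphi)$ is attained when finite, the first assertion follows.

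A lower limit in $N$ is the minimum of the limits along ultrafilters. Infima commute, so the first member of \eqref{exact} equals $-\sup_\cU J_\cU(\varphi)$. The second member lies between the first and $-\inf_\cU J_\cU(\varphi)$. For this, choose a diagonal subsequence along which the upper limits are approached as $\varepsilon\searrow0$, and an ultrafilter containing it. This proves the second assertion.

If $\varphi$ is strong, then $M^\varphi_t=W^*(x,v[0,t])$ by Lemma \ref{L:SDE}(1). Apply Lemma \ref{L:01} with $w=1$, $W_N=1$ and $V_N=U_N$.
\end{proof}

\begin{remark}\label{R:strong}
The states covered by \cite[Theorem 5.6]{U3} are strong, by \cite[Proposition 5.3]{U3}, and their drifts are bounded. There are many more strong states. Take $v$ free from $x$ and a finite sum $\beta=\sum_k\one_{(t_k,t_{k+1}]}\beta_k$, where the $\beta_k\in L^2(W^*(x,v[0,t_k]))^n$ are arbitrary self-adjoint tuples. Put $u=vg^\beta$. By induction on $k$, $(x,u)$ and $(x,v)$ generate the same filtration. So $v\beta v^*$ is the optimal drift, by Lemma \ref{L:Riesz} and Proposition \ref{P:real}. The law of $(x,u)$ is therefore strong, and \eqref{exact} holds with $I=\frac12\|\beta\|_{L^2}^2$.
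\end{remark}

The following example marks the limits of Theorems \ref{T:unitary} and \ref{T:LD}. Commutation relations are also the obstruction used in \cite{O,J2}.

\begin{example}\label{E}
Let $n=1$ and $R\ge1$. Let $x$ consist of the real and imaginary parts of two free Haar unitaries $a_1,a_2$. There are unitary matrices $A_{1,N},A_{2,N}$ converging in law to $a_1,a_2$, and a constant $C$, such that for all large $N$
\begin{equation}\label{gap}
\|Y-\tr_NY\|_2^2\le C\sum_{j=1}^2\|[A_{j,N},Y]\|_2^2,\qquad Y\in M_N(\mathbb C).
\end{equation}
Indeed, by Hastings' theorem \cite{H}, independent Haar unitary matrices satisfy \eqref{gap} with probability tending to one. Build $X_N$ from the $A_{j,N}$ for odd $N$, and from the $A_{j,N/2}\otimes1_2$ for even $N$.

Put $y=1\otimes(1,-1)\in W^*(x)\otimes\mathbb C^2$, and take $v$ free from this algebra. Let $w(t)=e^{\ii(t\wedge1)y}$, and let $\varphi$ be the law of $(x,u)$ with $u=vw$. The drift is $\alpha=\one_{[0,1]}vyv^*$. The elements $a_1^l(v(t)-e^{-t/2})a_1^{-l}$, $l\ge1$, are mutually orthogonal, and $w(t)$ commutes with $a_1$. Hence
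\[
\frac1m\sum_{l=1}^ma_1^l\,u(t)\,a_1^{-l}\longrightarrow e^{-t/2}w(t)\quad\text{in }L^2 .
\]
So $y$ and $v(t)$ belong to $M^\varphi_t$ for every $t>0$. It follows that $\alpha$ is the optimal drift and that $I(\varphi)=\frac12$. The state is not strong, because $y$ is orthogonal to $W^*(x,v)$.

If $\cU$ contains the even integers, then $1\otimes\operatorname{diag}(1,-1)$ approximates $y$, and Lemma \ref{L:01} gives $J_\cU(\varphi)=\frac12$. Suppose that $\cU$ contains the odd integers. Every realization of $\varphi$ contains $y$, a self-adjoint unitary of trace zero that commutes with $a_1$ and $a_2$. By \eqref{gap}, no realization is $\cU$-matricial, and so $J_\cU(\varphi)=\infty$. For these $X_N$, the sequence $\varphi_N$ therefore satisfies no large deviation principle at speed $N^2$, whatever the rate function.
\end{example}

\section{The liberation process}\label{S:lib}

We now work in (L). Lemma \ref{L:gauge} still removes the drift, but the unitary process is no longer among the coordinates. We say that $\sigma_0$ is \emph{diffuse} if $W^*(x_{ij}:j\ge1)$ is diffuse under $\sigma_0$ for every $i\le n$.

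\begin{lemma}\label{L:lift}
In the situation of Lemma \ref{L:gauge}, write $M=M^\omega$ and $M_t=M^\omega_t$. There are a filtered space $\hM\supset M$ with $\hM_t\supset M_t$, and a free unitary Brownian motion $v$ in it, such that $z^\circ(t)=v(t)\cdot z(0)$. If $\sigma_0$ is diffuse, then $v$ is determined by $z^\circ$, and $v(t)\in M_t^n$.
\end{lemma}

\begin{proof}
Put $L_t=W^*(z^\circ[0,t])$ and $L=\bigvee_tL_t$. Let $K=L_0*W^*(v)$, where $v$ is a new copy of $\tu$. Put $K_t=L_0\vee W^*(v[0,t])$ and $F_r=W^*(v(t)v(r)^*:t\ge r)$. By Lemma \ref{L:gauge} with $r=0$, the map $z^\circ(t)\mapsto v(t)\cdot z(0)$ embeds $L$ in $K$, with $L_t\subset K_t$. Define
\[
\hM=M*_LK,\qquad\hM_t=M_t\vee K_t .
\]
We must show that $F_r$ is free from $\hM_r$. This takes four applications of (F2).

First, $\tu$ is free from $M_r$, so $L_r\vee W^*(\tu)$ and $M_r$ are free over $L_r$. By Lemma \ref{L:gauge}, it follows that $L$ and $M_r$ are free over $L_r$.

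Second, $M_r\vee L$ and $K$ are free over $L$ by construction. Together with the first step, this shows that $M_r$ and $K$ are free over $L_r$.

Third, since $L_r\subset K_r\subset K$, the algebras $\hM_r=M_r\vee K_r$ and $K$ are free over $K_r$.

Fourth, $F_r$ is free from $K_r$, and $F_r\vee K_r=K$. Together with the third step, this shows that $F_r$ is free from $\hM_r$.

Now let $\sigma_0$ be diffuse, and let $v$ be any free unitary Brownian motion with $z^\circ=v\cdot z(0)$. Choose a Haar unitary $a\in W^*(x_{ij}(0):j\ge1)$. Let $\rho_t$ be the normal $*$-homomorphism that sends $x_{ij}(0)$ to $x^\circ_{ij}(t)$; it is implemented by $v_i(t)$. By the orthogonality used in Example \ref{E},
\[
\frac1m\sum_{l=1}^m\rho_t(a^l)\,a^{-l}=v_i(t)\,\frac1m\sum_{l=1}^ma^l\,v_i(t)^*\,a^{-l}\longrightarrow e^{-t/2}v_i(t)\quad\text{in }L^2 .
\]
The left side lies in $L_t$ and depends only on $z^\circ$.
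\end{proof}

\begin{theorem}\label{T:lib}
In the setting {\rm(L)}, let $\tau\in TS^c$ and let $\xi$ be any drift in $(M^\tau_t)$. The following are equivalent.
\begin{itemize}
\item[(i)] The weak equation \eqref{weak} holds.
\item[(ii)] The variables $x_{ij}(0)$ have law $\sigma_0$. In some filtered space with $\hM_t\supset M^\tau_t$, there are a free Brownian motion $b$ and a solution $u$ of \eqref{SDE} such that
\[
x_{ij}(t)=u_i(t)\,x_{ij}(0)\,u_i(t)^*,\qquad u_{n+1}=1 .
\]
\end{itemize}
If $\sigma_0$ is diffuse, then $u$ and $b$ are unique and adapted to $(M^\tau_t)$. In particular, {\rm(ii)} holds with the optimal drift whenever $I(\tau)<\infty$.
\end{theorem}

\begin{proof}
Assume (i), take $v$ from Lemma \ref{L:lift}, and put $u=g^\xi v$. Then $u\cdot z(0)=g^\xi\cdot z^\circ=z$, and $u$ solves \eqref{SDE} by Lemma \ref{L:SDE}(2). The converse is Proposition \ref{P:real}.

For any $u$ as in (ii), Lemma \ref{L:SDE}(2) shows that $(g^\xi)^*u$ is a free unitary Brownian motion carrying $z(0)$ to $z^\circ$. In the diffuse case it is therefore determined by $z^\circ$ and adapted to $(M^\tau_t)$. The same then holds for $u$, and for $b$ by Lemma \ref{L:SDE}(1).
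\end{proof}

Some enlargement is needed in general, as the case of scalar $x_{ij}$ shows.

Index the variables $x$ of the setting (U) by the pairs $(i,j)$. For a state $\varphi$ in that setting, let $\pi(\varphi)$ be the law of $(u_i(t)x_{ij}u_i(t)^*)$. Write $I^{\mathrm U}$ and $I^{\mathrm L}$ for the two rate functions.

\begin{corollary}\label{C:contraction}
For every $\tau\in TS^c$, $I^{\mathrm L}(\tau)$ is the minimum of the energies of the realizations of $\tau$, and
\[
I^{\mathrm L}(\tau)=\min\{I^{\mathrm U}(\varphi):\pi(\varphi)=\tau\}.
\]
If $\sigma_0$ is diffuse and $I^{\mathrm L}(\tau)<\infty$, the minimizing $\varphi$ is unique.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{T:lib} and \eqref{Pyth}. A realization of $\tau$ is the same thing as a realization of some $\varphi$ with $\pi(\varphi)=\tau$. So Corollary \ref{C:var} gives the formula. The canonical realization of a minimizing $\varphi$ has the optimal drift of $\tau$, by \eqref{Pyth}. In the diffuse case, Theorem \ref{T:lib} then determines $u$, and hence $\varphi$.
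\end{proof}

\begin{corollary}\label{C:libLD}
Let $I^{\mathrm L}(\tau)<\infty$. The analogue of \eqref{exact} for the matrix liberation process holds at $\tau$ if and only if, for every $\cU$, some minimizing lift $\varphi$ has a $\cU$-matricial canonical realization. In particular, it holds whenever some minimizing lift is strong.
\end{corollary}

\begin{proof}
Theorem \ref{T:LD} gives $J_\cU(\tau)=\min\{J_\cU(\varphi):\pi(\varphi)=\tau\}$. By Corollary \ref{C:contraction}, this equals $I^{\mathrm L}(\tau)$ exactly when $J_\cU(\varphi)=I^{\mathrm U}(\varphi)$ for some minimizing lift. Now argue as in Corollary \ref{C:exact}.
\end{proof}

\end{document}
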